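# A residue proof of graded cellularity for cyclotomic quiver Hecke–Clifford superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Shi on graded cellular bases and supersymmetrizing forms of cyclotomic quiver Hecke–Clifford superalgebras. The only input is the intertwiner presentation of the affine algebra. We define the form as an iterated residue and prove nondegeneracy with one $n\times n$ triangular matrix. The Gram determinant of the two cellular families then telescopes. The determinant gives the exact hypothesis for the basis theorem, and a counterexample shows that the printed hypothesis is too weak. Their dimension formula also follows.

## 1. Results

### Setting

Let $\mathbb K$ be an algebraically closed field of characteristic $\ne2$. Fix $q,z_1,\dots,z_m\in\mathbb K^\times$ with $q^4\ne1$. Form the graph with vertices $\langle z\rangle=\{z,z^{-1}\}$, joining $\langle z\rangle$ to $\langle q^2z\rangle$ when they differ. Its components are paths and cycles. An end of a path is an *odd* vertex $\langle\pm q\rangle$ or a *turning* vertex $\langle\pm1\rangle$. Vertices that are not odd are *even*. These are the Dynkin diagrams of types $A_\infty,B_\infty,C_\infty,A^{(1)},C^{(1)},A^{(2)}_{2s},D^{(2)}$ in [LS, §5.4].

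The box $(r,c,l)$ of an $m$-multipartition has residue $\langle z_lq^{2(c-r)}\rangle$. Let $\Lambda=\sum_l\Lambda_{\langle z_l\rangle}$, with the terms at odd vertices doubled. For $\nu\in Q^+$ of height $n$, let $\mathcal P_\nu$ be the set of multipartitions whose residues add up to $\nu$. Put $\operatorname{def}\nu=(\Lambda|\nu)-\frac12(\nu|\nu)$.

Let $J$ have two elements $(i,\pm)$ over each even vertex $i$ and one over each odd vertex. The superalgebra $RC^\Lambda_\nu$, recalled in §2, has even generators $e(\mathbf j),y_a,\sigma_a$ and odd generators $c_a$. They are fixed by an anti-involution $*$. We take this algebra over any field $\mathbb F$ of characteristic $\neq2$; in [LS], $\mathbb F=\mathbb K$.

### The two families

Let $\mathfrak t^\rhd_\lambda$ be the tableau filled by rows, starting in the first component. Let $\mathfrak t^\lhd_\lambda$ be filled by columns, starting in the last. For $b=(r,c,l)$ put
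$$N^\rhd(b)=\{(1,1,l'):l'>l\}\cup\{(r+1,1,l)\text{ if }c>1\},$$
$$N^\lhd(b)=\{(1,1,l'):l'<l\}\cup\{(1,c+1,l)\text{ if }r>1\}.$$
These are the addable boxes below, respectively above, $b$ at the moment it is filled.

Fix one of $\rhd,\lhd$, and use its tableau $\mathfrak t_\lambda$ to index the $y$'s and $c$'s by boxes. We need the following notation.

- $O_\lambda$ is the set of boxes of odd residue, and $\mathcal C_\lambda$ is the Clifford algebra on the $c_b$, $b\in O_\lambda$.
- $e_\lambda=e(\mathbf j)$, where $\mathbf j$ lifts the residue sequence of $\mathfrak t_\lambda$ with all signs $+$.
- $y_\lambda=\prod_by_b^{k_b}$, where $k_b$ counts the boxes of $N(b)$ with the residue of $b$, doubled if $b\in O_\lambda$.
- For $\mathsf s=(\mathfrak s,\beta)$ with $\mathfrak s\in\operatorname{Std}(\lambda)$ and $\beta\subseteq\lambda\setminus O_\lambda$, put $x_{\mathsf s}=\sigma_{\mathfrak s}(c^\beta)^*$. Here $\sigma_{\mathfrak s}$ follows a reduced word for the permutation taking $\mathfrak t_\lambda$ to $\mathfrak s$.

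For $S\subseteq O_\lambda$ and $u\in\mathcal C_\lambda$, put $y^S=\prod_{b\in S}y_b$ and
$$\psi^S_{\mathsf s,u,\mathsf t}=x_{\mathsf s}\,u\,y_\lambda e_\lambda\,y^S\,x_{\mathsf t}^*.$$
Letting $\lambda$ run over $\mathcal P_\nu$ and $u$ over monomials gives the families $\Psi^\rhd,\Psi^\lhd$ of [LS]. (For $\rhd$ they place $u$ after $y^S$, which only twists $\mathcal C_\lambda$ by a sign automorphism.)

Generalized graded cellularity of $\Psi^\rhd$, with cells $(\lambda,S)$ and algebras $\mathcal C_\lambda$, means that it is a basis with the following properties.

1. Its elements have degree $\deg(\mathsf s,S)+\deg(\mathsf t,S)$, and parity additive in $\mathsf s,u,\mathsf t$.
2. $(\psi^S_{\mathsf s,u,\mathsf t})^*=\psi^S_{\mathsf t,\omega_S(u),\mathsf s}$ for an anti-involution $\omega_S$ of $\mathcal C_\lambda$.
3. For every $h$ we have $h\psi^S_{\mathsf s,uu'',\mathsf t}\equiv\sum r_{\mathsf s',u'}\psi^S_{\mathsf s',u'u'',\mathsf t}$, with scalars independent of $u''$ and $\mathsf t$. The congruence is modulo the cells $(\mu,S')$ with $\mu\rhd\lambda$, or with $\mu=\lambda$ and $S'\supsetneq S$.

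For $\Psi^\lhd$ the dominance order is reversed.

### Previous results

The main theorem of Li and Shi [LS, Theorem 1.2 and §7.2] concerns "unremovable" $\nu$. It states that both families are generalized graded cellular bases, and that there is a supersymmetrizing form of degree $-2\operatorname{def}\nu$. It extends work of Hu–Mathas [HM] in type $A$, and of Evseev–Mathas [EM] and Mathas–Tubbenhauer [MT] in types $A$ and $C$.

Theirs is the only proof I know. It passes through the isomorphism with cyclotomic Hecke–Clifford algebras [KKT]. It then uses their semisimple representation theory [SW], seminormal bases [LS2], and trace form and Schur elements [LS3]. Homogeneous Frobenius forms in all types were later obtained from adjunctions in the Kac–Moody 2-supercategory [LS4], extending [SVV].

### What is proved here

A *domino* is a pair of adjacent boxes with the same residue, which is then odd. Call $\nu$ *domino-free* if no $\lambda\in\mathcal P_\nu$ contains one.

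**Theorem A.** For every $\nu$, the residue formula (3) below is an even nondegenerate supertrace on $RC^\Lambda_\nu$, homogeneous of degree $-2\operatorname{def}\nu$. This holds for any Cartan superdatum, provided $\langle h_i,\Lambda\rangle$ is even at odd vertices.

**Theorem B.** The families $\Psi^\rhd$ and $\Psi^\lhd$ are both bases if and only if $\nu$ is domino-free. In that case both are generalized graded cellular bases, with the cell data of [LS].

**The hypothesis.** Unwinding its definition, "unremovable" forbids all vertical dominoes, but forbids a horizontal domino only when its left box ends a column. Domino-free therefore implies unremovable. The examples given in [LS], where each odd simple root occurs in $\nu$ at most once, are all domino-free.

However, some unremovable $\nu$ have dominoes, and for these the printed basis theorem is false. In §7 we exhibit one that has no cell datum at all. Theorem B thus proves the theorem of [LS, §7.2] in every case where it is true. I do not classify the $\nu$ with dominoes that admit some other cell datum.

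The new contributions are the proof, the exact hypothesis and the counterexample. Sections 2–5 prove Theorems A and B. They use no Hecke–Clifford algebra, no construction of seminormal modules, no categorification and no prior dimension count. Section 6 deduces the dimension formula [LS, Theorem 1.1].

Several ideas are borrowed. Pairing two opposite families comes from [HM]. The deformation by contents and Lemma 5 follow [EM]. Identity (2) is modelled on a computation of Kang and Kashiwara [KK]. Formula (3) is an algebraic analogue of Opdam's contour integral for the trace of an affine Hecke algebra [Op].

## 2. The affine algebra

Let $\Bbbk$ be an integral domain containing $\frac12$. Let $J$ be a finite set with an involution $j\mapsto\bar j$. Take polynomials
$$\tilde Q_{jj'}(y,y')=\tilde Q_{j'j}(y',y)=\tilde Q_{\bar jj'}(-y,y'),\qquad W_j(y)=\pm W_{\bar j}(-y).$$
Assume $\tilde Q_{jj'}=0$ for $j'\in\{j,\bar j\}$. Assume that the other $\tilde Q_{jj'}$, and all $W_j$, have leading coefficient in $\Bbbk^\times$ as polynomials in $y$. Call $W$ *even* if the sign is always $+$. No homogeneity is assumed.

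Let $P=\bigoplus_{\mathbf j\in J^n}\Bbbk[y_1,\dots,y_n]e(\mathbf j)$. Form $B=\bigoplus_\eta Pc^\eta$ by adjoining anticommuting $c_a$ with $c_a^2=1$. Conjugation by $c_a$ negates $y_a$ and replaces $j_a$ by $\bar j_a$. Inverting all $y_a^2-y_k^2$ gives $\hat P$ and $\hat B$. Put
$$G_{ak}=\sum_{\mathbf j}\Big(\tilde Q_{j_aj_k}(y_a,y_k)-\frac{\delta_{j_a,j_k}}{(y_a-y_k)^2}-\frac{\delta_{j_a,\bar j_k}}{(y_a+y_k)^2}\Big)e(\mathbf j),$$
$$f_a=\sum_{\mathbf j}\Big(\frac{\delta_{j_a,j_{a+1}}}{y_{a+1}-y_a}+\frac{\delta_{j_a,\bar j_{a+1}}}{y_{a+1}+y_a}c_ac_{a+1}\Big)e(\mathbf j).$$
The $G_{ak}=G_{ka}$ are central in $\hat B$.

We use the standard realization and PBW theorem for the affine quiver Hecke–Clifford superalgebra $H=H_n$ [KKT, §3, in particular Corollary 3.9].

> There is an algebra $\hat H=\bigoplus_{v\in S_n}\hat B\phi_v$ in which the $\phi_a$ satisfy the braid relations, $\phi_a^2=G_{a,a+1}$, and $\phi_ag=s_a(g)\phi_a$ for $g\in\hat B$. The algebra $H$ is its subalgebra generated by $B$ and the $\sigma_a=\phi_a+f_a$. Moreover $H=\bigoplus_vB\sigma_v$.

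Put $W_a=\sum_{\mathbf j}W_{j_a}(y_a)e(\mathbf j)$, $\mathcal I_n=HW_1H$ and $A_n=H/\mathcal I_n$, with $A_0=\Bbbk$.

For a Cartan superdatum take $W_j=(\varepsilon y)^{\langle h_i,\Lambda\rangle}$ for $j=(i,\varepsilon)$, with $\varepsilon=1$ at odd vertices. Then $RC^\Lambda_\nu$ is the summand of $A_n$ of weight $\nu$. If $\mathbf j$ lies over $\mathbf i$, then $y_ae(\mathbf j)$ has degree $(\alpha_{i_a}|\alpha_{i_a})$ and $\sigma_ae(\mathbf j)$ has degree $-(\alpha_{i_a}|\alpha_{i_{a+1}})$.

Cut $\{1,\dots,n\}$ into intervals, with parabolic subalgebras $H'\subseteq H$ and $\hat H'\subseteq\hat H$. Let $\pi:\hat H\to\hat H'$ delete the terms $\hat B\phi_v$ for which $v$ does not preserve the intervals. This is an $\hat H'$-bimodule map. Let $D=\prod(y_a^2-y_k^2)$, taken over ordered pairs in different intervals. It is central in $\hat H'$.

**Lemma 1.** $D\pi(H)\subseteq H'$.

*Proof.* The operator $h\mapsto y_a^2h-hy_k^2$ preserves $H$ and multiplies $\hat B\phi_v$ by $y_a^2-y_{v(k)}^2$. The composite of these operators over the pairs in $D$ is therefore $D\pi$. Finally $H\cap\hat H'=H'$, because $\sigma_v\in\phi_v+\sum_{v'<v}\hat B\phi_{v'}$. ∎

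## 3. The residue form

Take $H'=H_{n-1}\otimes H_1$. Let $E=A_{n-1}\otimes H_1$, and let $L\supset E$ be obtained by allowing Laurent series in $y_n^{-1}$. Since $D$ is a unit in $L$, the map $\pi$ induces an $H'$-bimodule map $\bar\pi:H\to L$. Put
$$U=W_n\prod_{a<n}G_{an}.$$
This is a unit of $L$, by the assumption on leading coefficients. It commutes with the generators of $E$ up to signs, so $UE=EU$.

**Proposition 2.** An element $h\in H$ lies in $\mathcal I_n$ if and only if $\bar\pi(Hh)\subseteq EU$.

*Proof.* Put $d_a=\sigma_{n-1}\cdots\sigma_a$, with $d_n=1$. Then $H=\bigoplus_aH'd_a=\bigoplus_ad_a^*H'$. Let $\theta(g)\in H'$ be the coefficient of $d_1$ in $g\in H$. Put $\Phi=\phi_1\cdots\phi_{n-1}$.

Among the terms $\phi_v$ in the expansions of the $d_a$, only the top term of $d_1$ has $v(1)=n$. Since $W_1\Phi=\Phi W_n$, we get
$$\pi(gW_1\Phi)=\theta(g)U.\tag{1}$$

Apply the operators $h\mapsto y_a^2h-hy_n^2$, for $2\le a\le n$, to $d_1^*$. Only its top term survives, so $\Phi\prod_{a<n}(y_a^2-y_n^2)\in H$. Hence $\Phi=\sum_ad_a^*r_a$ with $r_a\in H'[D^{-1}]$. Comparing the terms with $v(n)=1$ gives $r_1=1$.

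For $a>1$, the element $W_1$ commutes with $d_a^*$ and vanishes in $E$, so $\bar\pi(gW_1d_a^*)=0$. With (1), this gives
$$\bar\pi(gW_1d_a^*)=\delta_{a,1}\,\theta(g)U.\tag{2}$$
As $\mathcal I_n=\sum_aHW_1d_a^*H'$, this proves "only if".

For the converse, let $[h]\in E^n$ be the column of coefficients of $h$ in the basis $d_a^*$. If $[h]=0$ then $h\in\mathcal I_n$. The matrix $\Gamma=(\bar\pi(d_ad_k^*))$ satisfies $\Gamma[h]=(\bar\pi(d_ah))_a$. Let $X$ be the matrix with columns $[h_k]$, where
$$h_k=\sigma_{k-1}\cdots\sigma_1W_1d_1^*\in\mathcal I_n.$$
By (2), $\Gamma X=\Theta U$ with $\Theta_{ak}=\theta(d_a\sigma_{k-1}\cdots\sigma_1)$. This entry is $1$ for $a=k$. It is $0$ for $a>k$, since then $\sigma_{k-1}\cdots\sigma_1$ lies in $H'$ and commutes with $d_a$. So $\Theta$ is invertible over $E$.

Thus $\Gamma$ is a surjective endomorphism of $L^n$. This module is finitely generated over the central commutative ring $\Bbbk[y_1^2,\dots,y_{n-1}^2]^{S_{n-1}}((y_n^{-2}))$. By Cayley–Hamilton, $\Gamma$ is also injective.

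If $\bar\pi(Hh)\subseteq EU$, then $\Gamma[h]\in\Theta UE^n=\Gamma XE^n$. Hence $[h]\in XE^n$, and $h\in\mathcal I_n$. ∎

Over a field, this also shows inductively that $A_n$ is finite dimensional. It is a quotient of the cokernel of $X$, which is an injective endomorphism of a finitely generated free $\Bbbk[y_n^2]$-module.

For $h\in\hat H=\bigoplus\hat Pc^\eta\phi_v$, let $h_0\in\hat P$ be the term with $\eta=0$ and $v=1$. Define
$$\tau(h)=\operatorname{Res}(h_0\Omega),\qquad\Omega=\prod_aW_a^{-1}\prod_{a<k}G_{ak}^{-1}.\tag{3}$$
Here $\operatorname{Res}$ expands each $e(\mathbf j)$-component in $\Bbbk((y_1^{-1}))\cdots((y_n^{-1}))$, takes the coefficient of $(y_1\cdots y_n)^{-1}$, and sums over $\mathbf j$. The map $\tau=\tau_n$ is even and commutes with base change.

**Theorem 3.**

(a) For $h\in H$, we have $\tau(Hh)=0$ if and only if $h\in\mathcal I_n$. In particular, $A_n$ is torsion-free over $\Bbbk$.

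(b) If $W$ is even, then $\tau(gh)=(-1)^{|g||h|}\tau(hg)$ on $H$.

*Proof.* (a) Use induction on $n$. Write elements of $L$ as $\sum c_n^\eta y_n^re_n(j)h_{\eta,r,j}$ with $h_{\eta,r,j}\in A_{n-1}$, and let $\operatorname{Res}_n$ extract $\sum_jh_{0,-1,j}$. Since $\Omega_n=\Omega_{n-1}U^{-1}$,
$$\tau_n(h)=\tau_{n-1}\operatorname{Res}_n\big(\bar\pi(h)U^{-1}\big).\tag{4}$$
As $\tau_{n-1}$ is nondegenerate, an element $\ell\in L$ satisfies $\tau_{n-1}\operatorname{Res}_n(E\ell)=0$ exactly when it has no negative powers of $y_n$. So $\tau(Hh)=0$ if and only if $\bar\pi(Hh)U^{-1}\subseteq E$. Apply Proposition 2.

(b) It suffices to let $g$ be a generator. For $g\in\hat P$ we have $(gh)_0=(hg)_0$. Conjugation by $c_a$ fixes $\Omega$ and negates $\operatorname{Res}$, so $\tau(c_ahc_a)=-\tau(h)$. The identity therefore holds for all $g\in\hat B$ and $h\in\hat H$, and in particular for $g=f_a$.

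Now let $h\in H$, and let $p\in\hat P$ be the coefficient of $c^0\phi_a$ in $h$. Then
$$\tau(\sigma_ah-h\sigma_a)=\tau(\phi_ah-h\phi_a)=\operatorname{Res}\big(s_a(p')-p'\big),\qquad p'=pG_{a,a+1}\Omega.$$
Apply Lemma 1 with the interval $\{a,a+1\}$ and singletons. It shows that no factor in the denominator of $p'$ involves both $y_a$ and $y_{a+1}$. The expansion of $p'$ thus does not depend on the order of these two variables. Hence $\operatorname{Res}s_a(p')=\operatorname{Res}p'$. ∎

*Proof of Theorem A.* Only the degree remains. The element $f_a$ has the degree of $\sigma_a$, and $G_{a,a+1}$ has that of $\sigma_a^2$. So $h\mapsto h_0$ preserves degrees. In weight $\nu$, the degree of $y_1\cdots y_n\Omega$ is
$$\sum_a(\alpha_{i_a}|\alpha_{i_a})-2(\Lambda|\nu)+2\sum_{a<k}(\alpha_{i_a}|\alpha_{i_k})=-2\operatorname{def}\nu.\qquad∎$$

## 4. The generic fibre

Return to the setting of §1, keeping a sufficiently large finite set of vertices. Let $\mathcal O=\mathbb Z_p$ if $\operatorname{char}\mathbb F=p>0$, and $\mathcal O=\mathbb Q[[\epsilon]]$ otherwise. Let $K$ be its fraction field. Choose $\hbar,\kappa_1,\dots,\kappa_m$ in its maximal ideal $\mathfrak m$, linearly independent over $\mathbb Z$. Write $\doteq$ for equality up to a unit of $\mathcal O$.

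### Coordinates

Put $w=\varepsilon y$ at $(i,\varepsilon)$ for even $i$, and $w=-y^2$ at odd vertices. If two odd vertices are adjacent, take $w=y^2$ at one of them.

Let $1_{\mathbf i}$ be the sum of the $e(\mathbf j)$ over $\mathbf i$. The $w_a$ and $1_{\mathbf i}$ generate a central subalgebra $Z$ of $B$. The module $B1_{\mathbf i}$ is free over $Z1_{\mathbf i}$ on the $4^n$ *monomials* $c^\eta y^Se(\mathbf j)$, where $S$ is a set of odd positions.

With the polynomials of [LS, §5.4], the function $G$ at a pair of vertices $(i,i')$ is, up to a unit, the following.

| $(i,i')$ | $G_{ii'}(w,w')$ |
|---|---|
| distinct, not adjacent | $1$ |
| adjacent, neither turning | $w-w'$ |
| adjacent, $i$ turning | $w-w'^2$ |
| equal and even | $(w-w')^{-2}$ |
| equal and odd | $(w+w')(w-w')^{-2}$ |

Orient each path and cycle consistently. For $i\to i'$, deform the second row to $w-w'+\hbar$. Deform the third row to $w-(w'\mp\hbar)^2$, with the upper sign if $i\to i'$. Keep the unit factors, and define $G_{i'i}$ by symmetry.

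### Contents

As $d$ increases, the residue of diagonal $d$ of component $l$ walks along the graph. It reverses at a turning vertex. It visits an odd vertex twice in a row and then reverses.

Put $t_0=\kappa_l$. Let $t_{d+1}=t_d+\hbar$ if the residue changes, and $t_{d+1}=t_d$ otherwise. A box $b$ on diagonal $d$ has *content* $\xi_b=t_d^2$ at a turning vertex. Elsewhere $\xi_b=\pm t_d$, according as the walk runs along or against the orientation. At an odd vertex, the first visit uses the direction of arrival and the second that of departure.

By linear independence, **the pair $(\operatorname{res}b,\xi_b)$ determines the component and diagonal of $b$.**

We use the following functions of a vertex $i$ and a variable $w$:
$$[b]=\begin{cases}w-\xi_b&i=\operatorname{res}b,\\1&\text{otherwise,}\end{cases}\qquad G_b=G_{i,\operatorname{res}b}(w,\xi_b),\qquad W=\prod_l[(1,1,l)].$$
A value or residue *at* $b$ is taken at $i=\operatorname{res}b$, $w=\xi_b$. These data define an algebra $A_n^{\mathcal O}$ with $W$ even. Its base change along $\mathcal O\to\mathcal O/\mathfrak m\subseteq\mathbb F$ is $RC^\Lambda_n$. By Theorem 3 it embeds in $A^K_n$.

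If $b^\pm$ lie on the two diagonals next to $b$, then
$$G_b\doteq[b^-][b^+]/[b]^2.\tag{5}$$
This follows from three observations.

- An edge $i\to i'$ of the second kind is crossed with contents $(t,t+\hbar)$ or $(-t-\hbar,-t)$ at $(i,i')$.
- A turning vertex with content $t^2$ has neighbours with contents $\hbar\pm t$ if its edge points away from it, and $-\hbar\pm t$ otherwise.
- The two visits to an odd vertex have opposite contents.

Let $\mathsf A_\mu$ and $\mathsf R_\mu$ be the products of $[b]$ over the addable and the removable boxes of $\mu$. Then
$$W\prod_{b\in\mu}G_b\doteq\mathsf A_\mu/\mathsf R_\mu.\tag{6}$$
Indeed, adding $b$ turns it from addable to removable. On each neighbouring diagonal it either creates an addable box or destroys a removable one.

### Idempotents

For a standard tableau $\mathfrak t$ and $p\in Z$, let $p(\mathfrak t)$ be the value of $p$ at the residues and contents of $\mathfrak t$. These values determine $\mathfrak t$, because each diagonal is filled in increasing order.

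Let $\delta_a\in Z$ be $w_a-w_{a+1}$ where $i_a=i_{a+1}$, and $1$ elsewhere. Then $\delta_af_a\in B$, so $\varphi_a=\delta_a\phi_a$ lies in $H$. The $\varphi_a$ satisfy the braid relations, and $\varphi_a^2\in Z$.

**Proposition 4.** The image of $Z$ in $A_n^K$ contains orthogonal idempotents $F_{\mathfrak t}$, indexed by standard tableaux and summing to $1$, with the following properties.

(a) $pF_{\mathfrak t}=p(\mathfrak t)F_{\mathfrak t}$ for $p\in Z$.

(b) $F_{\mathfrak s}A_n^KF_{\mathfrak t}$ is zero if the shapes differ, and is $B\varphi_vF_{\mathfrak t}$ if $\mathfrak s=v\mathfrak t$. In particular its dimension is at most $4^n$.

(c) On monomials $g,g'$, the matrix $\tau(gg'F_{\mathfrak t})$ is a signed permutation matrix times
$$\rho_{\mathfrak t}=\prod_b\operatorname{Res}_b\Big(W\prod_{b'\text{ before }b\text{ in }\mathfrak t}G_{b'}\Big)^{-1}.$$

*Proof.* First, (a) implies (b). Consecutive entries lie on different diagonals, so $\delta_a$ is invertible in $A_n^K$. Hence $A_n^K=\sum_vB\varphi_v$. The element $\varphi_aF_{\mathfrak t}$ has the $Z$-weight of $s_a\mathfrak t$. This filling increases along diagonals, so its weight belongs to a standard tableau only if it is itself standard. Thus $\varphi_aF_{\mathfrak t}$ lies in $F_{s_a\mathfrak t}A_n^K$, and is zero if $s_a\mathfrak t$ is not standard. This gives (b).

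We prove (a) by induction. By (b) for $n-1$, the sum $F_\mu=\sum_{\mathfrak s\in\operatorname{Std}\mu}F_{\mathfrak s}$ is central in $A_{n-1}^K$. Regard $\mathsf A_\mu,\mathsf R_\mu$ as functions on strand $n$. By (6), $F_\mu\mathsf A_\mu\doteq F_\mu\mathsf R_\mu U$ in $L$.

Since $H=H'+H'\sigma_{n-1}H'$, we have $\bar\pi(H)\subseteq E+Ef_{n-1}E$; the second term is absent for $n=1$. Also $\delta_{n-1}F_{\mathfrak s}=\pm[b]F_{\mathfrak s}$, where $b$ is the removable box containing $n-1$. So $\bar\pi(H)F_\mu\mathsf R_\mu\subseteq E$. Proposition 2 now gives
$$F_\mu\mathsf A_\mu=0\quad\text{in }A_n^K.$$
At each vertex, $\mathsf A_\mu$ has distinct roots. Lagrange interpolation in $w_n$ therefore splits $F_{\mathfrak s}$ into the required $F_{\mathfrak t}$, one for each addable box.

For (c), let $\mathfrak t$ be $\mathfrak s$ with the box $b$ added. On the summand $i_n=\operatorname{res}b$, the interpolation formula gives
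$$F_{\mathfrak t}U^{-1}=F_{\mathfrak s}\Big(\frac{\rho_{\mathfrak t}/\rho_{\mathfrak s}}{w_n-\xi_b}+\text{a polynomial in }w_n\Big).$$
Now apply (4). At an even vertex, the coefficient of $y^{-1}$ in $1/(w-\xi)$ is $\pm1$. At an odd vertex, its coefficient in $y^k/(w-\xi)$ is $0,\pm1,0$ for $k=0,1,2$. So $c^\eta y^Se(\mathbf j)$ pairs with exactly one monomial, with value $\pm\rho_{\mathfrak t}$. That monomial has the same $\eta$, the complementary $S$, and the idempotent $c^\eta e(\mathbf j)(c^\eta)^{-1}$. ∎

Because $\delta_a$ is invertible, $\sigma_a=\phi_a+f_a$ makes sense in $A^K_n$. The first term moves $F_{\mathfrak t}$ to $F_{s_a\mathfrak t}$, and the second commutes with $F_{\mathfrak t}$. If $v\mathfrak t$ is standard, then $\phi_vF_{\mathfrak t}$ does not depend on the reduced word. It is $\varphi_vF_{\mathfrak t}$ divided by the values of $\delta$ at the exchanged pairs of boxes.

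## 5. Proof of Theorem B

Let $A$ denote the summand of weight $\nu$. For either order, with $\mathbf i$ the residue sequence of $\mathfrak t_\lambda$, put
$$m_\lambda=1_{\mathbf i}\prod_{b\in\lambda}\prod_{b'\in N(b)}[b'](w_b)\in Z.$$
Over $\mathbb F$ this is $\pm y_\lambda1_{\mathbf i}$. Replacing $y_\lambda$ by $\pm m_\lambda$ lifts both families to $\mathcal O$. Up to sign, the lifted elements are the $\sigma_{\mathfrak s}\,g\,m_\lambda\sigma_{\mathfrak t}^*$, with $g$ running over the $4^n$ monomials.

**Lemma 5.** If $m^\rhd_\lambda(\mathfrak t)\ne0$, then $\mathfrak t=\mathfrak t_\lambda^\rhd$ or $\operatorname{shape}\mathfrak t\rhd\lambda$. The same holds for $\lhd$.

*Proof.* Suppose some entry lies in a later row in $\mathfrak t$ than in $\mathfrak t^\rhd_\lambda$. Take the least such entry, and let $b=(r,c,l)$ be its box in $\mathfrak t_\lambda^\rhd$. In $\mathfrak t$, all smaller entries lie in rows no later than that of $b$, and strictly earlier if $c=1$. So this entry occupies a box of $N^\rhd(b)$, and $m_\lambda^\rhd(\mathfrak t)=0$.

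If there is no such entry, the shape of $\mathfrak t$ dominates $\lambda$, with equality only for $\mathfrak t^\rhd_\lambda$. For $\lhd$, transpose and reverse the components. ∎

**Proposition 6.** The matrix $\tau(\psi\psi')$, for $\psi\in\Psi^\rhd$ and $\psi'\in\Psi^\lhd$, is block triangular. Each diagonal block of shape $\lambda$ is a signed permutation matrix times
$$\gamma_\lambda\doteq\prod_{\text{dominoes }\{b,b'\}\subseteq\lambda}(\xi_b-\xi_{b'}).$$

*Proof.* Use primes for $\lhd$. Write $\psi=\sigma_{\mathfrak s}gm_\lambda\sigma_{\mathfrak t}^*$ and $\psi'=\sigma'_{\mathfrak u}g'm'_\mu\sigma'^*_{\mathfrak v}$. By Lemma 5 and Proposition 4(b), $\psi\psi'=0$ unless $\lambda\unlhd\mu$.

Let $\lambda=\mu$, and let $F,F'$ be the idempotents of $\mathfrak t^\rhd_\lambda,\mathfrak t^\lhd_\lambda$. The same two results and cyclicity give
$$\tau(\psi\psi')=m_\lambda(\mathfrak t_\lambda^\rhd)\,m'_\lambda(\mathfrak t_\lambda^\lhd)\;\tau\big(g\,(F\sigma_{\mathfrak t}^*\sigma'_{\mathfrak u}F')\,g'\,(F'\sigma'^*_{\mathfrak v}\sigma_{\mathfrak s}F)\big).$$

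For $b=(r,c,l)$, let $\square_b$ be the $r\times c$ rectangle in component $l$ with $b$ removed. Its boxes precede $b$ in every standard tableau. They are the only boxes preceding $b$ in both $\mathfrak t_\lambda^\rhd$ and $\mathfrak t_\lambda^\lhd$.

Let $v\mathfrak t_\lambda^\rhd=\mathfrak t_\lambda^\lhd$, and let $\ell(\mathfrak s)$ be the length of $\sigma_{\mathfrak s}$. Counting inversions, $\sigma'_{\mathfrak s}$ has length $\ell(v)-\ell(\mathfrak s)$. A word in the $\sigma_a$ placed between $F'$ and $F$ vanishes unless some subword has product $v$. Hence $F'\sigma'^*_{\mathfrak v}\sigma_{\mathfrak s}F$ vanishes unless $\ell(\mathfrak s)>\ell(\mathfrak v)$ or $\mathfrak s=\mathfrak v$. In the latter case it equals $\phi_vF$. The other bracket behaves in the same way. This proves triangularity.

In a diagonal block,
$$\phi_{v^{-1}}g'\phi_vF=v^{-1}(g')\prod G_{b'}(b)\,F,$$
where $b'$ precedes $b$ in $\mathfrak t_\lambda^\rhd$ and $b'\notin\square_b$. Apply Proposition 4(c). The factors $G_{b'}(b)$ cancel the corresponding factors of $\rho_{\mathfrak t^\rhd_\lambda}$, leaving
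$$\gamma_\lambda=\prod_b\operatorname{Res}_b\frac{\prod_{b'\in N^\rhd(b)\cup N^\lhd(b)}[b']}{W\prod_{b'\in\square_b}G_{b'}}.$$
The addable boxes of $\square_b$ are exactly $b$ and the boxes of $N^\rhd(b)\cup N^\lhd(b)$. So (6) gives $\gamma_\lambda\doteq\prod_b\mathsf R_{\square_b}(b)$. The removable boxes of $\square_b$ are the upper and left neighbours of $b$, which gives the formula. ∎

**Bases.** Each factor of $\gamma_\lambda$ is a nonzero element of $\mathfrak m$. So both families are linearly independent over $K$. By the bound in Proposition 4(b), they are bases of $A^K$.

If $\nu$ is domino-free, the Gram matrix is invertible over $\mathcal O$. Since $\tau(A^{\mathcal O})\subseteq\mathcal O$, every element of $A^{\mathcal O}$ then has integral coordinates. Both families are therefore bases over $\mathcal O$, and hence over $\mathbb F$.

If there is a domino, the Gram matrix is singular over $\mathbb F$. By Theorem A, the two families cannot both be bases. From now on, assume $\nu$ is domino-free.

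**Multiplication.** We treat $\rhd$; the argument for $\lhd$ is the same. Let $\mathcal J$ be the span of the basis elements of shapes $\mu\rhd\lambda$. Over $K$ it lies in $\bigoplus_{\mu\rhd\lambda}A^KF_\mu$ by Lemma 5, and equals it by dimension. So $\mathcal J$ is an ideal.

Modulo $\mathcal J$, the element $m_\lambda$ is a multiple of $F$, and $\dim A^KF\le4^n|\operatorname{Std}\lambda|$. Consequently:

- the basis elements $\sigma_{\mathfrak s}gm_\lambda$ span $Am_\lambda$ modulo $\mathcal J$;
- $(w_b-\xi_b)m_\lambda\in\mathcal J$ for all $b$.

These facts and the ideal property say that certain coordinates in an $\mathcal O$-basis vanish. They therefore hold over $\mathcal O$ and over $\mathbb F$. Over $\mathbb F$, multiplying by $e_\lambda$ on the right, we obtain
$$h\,x_{\mathsf s}u\,y_\lambda e_\lambda\equiv\sum r_{\mathsf s',u',S'}\,x_{\mathsf s'}u'y_\lambda e_\lambda y^{S'},\qquad y_\lambda e_\lambda y_b^2\equiv0\quad(b\in O_\lambda)$$
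modulo $\mathcal J$. Multiply the first congruence on the right by $u''y^Sx_{\mathsf t}^*$, noting that $u''$ commutes with $y_\lambda e_\lambda$. A term with $S'\ne\emptyset$ lies in $\mathcal J$ if $S'$ meets $S$, and in the cell $(\lambda,S\cup S')$ otherwise. The terms with $S'=\emptyset$ give property 3.

**Involution.** Property 2 is immediate, with $\omega_S(c_b)=-c_b$ for $b\in S$ and $\omega_S(c_b)=c_b$ otherwise.

**Degrees.** Property 1 holds with parity $|\beta|$ for $\mathsf s=(\mathfrak s,\beta)$ and
$$\deg(\mathsf s,S)=\deg(\sigma_{\mathfrak s}e_\lambda)+\tfrac12\deg(y_\lambda y^Se_\lambda).$$
It remains to identify this with the function of [LS], which is
$$\tfrac12\deg y^S+\sum_b\tfrac12(\deg w_b)(a_b-r_b).$$
For $\rhd$, the numbers $a_b,r_b$ count the addable and removable boxes of residue $\operatorname{res}b$ below $b$, just before $b$ is filled in $\mathfrak s$.

Let $\mu_b$ consist of the boxes filled before $b$ that lie in later rows. Then $\sigma_{\mathfrak s}$ crosses exactly the pairs $(b,b')$ with $b'\in\mu_b$. Each crossing has degree $\frac12(\deg w_b)\deg_wG_{b'}$, computed at $i=\operatorname{res}b$.

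The set $\mu_b$ is a multipartition with top left corners $N^\rhd(b)$. So the proof of (6) gives
$$\prod_{b'\in N^\rhd(b)}[b']\prod_{b'\in\mu_b}G_{b'}\doteq\mathsf A_{\mu_b}/\mathsf R_{\mu_b}.$$
The right side has $w$-degree $a_b-r_b$. The only possible extra box is directly below $b$, when $c>1$. It has the residue of the left neighbour of $b$, so it does not count. Summing over $b$ proves the formula. For $\lhd$, transpose; again the neighbours of $b$ do not count. ∎

## 6. The dimension formula

Now allow, in addition, up to two shifted components, with parameters $z=q$ and $z=-q$. Each carries a strict partition and adds $\Lambda_{\langle z\rangle}$ to $\Lambda$. Call the boxes on their main diagonals *special*, and let $s(\lambda)$ be their number.

**Theorem C.** If $\mathbf j,\mathbf j'$ lie over residue sequences $\mathbf i,\mathbf i'$ of weight $\nu$, then
$$\dim e(\mathbf j)RC^\Lambda_\nu e(\mathbf j')=\sum_{\lambda\in\mathcal P_\nu}2^{2|O_\lambda|-s(\lambda)}\,|\operatorname{Std}(\lambda,\mathbf i)|\,|\operatorname{Std}(\lambda,\mathbf i')|.$$

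This is [LS, Theorem 1.1], in the equivalent form given in their §6.3.

*Proof.* Give the shifted components $\kappa=0$. Then exactly the special boxes have content $0$. For a special box put $[b]=y$ at its vertex, and include this factor in $W$. Three points in §4 need checking.

- *Contents still determine diagonals.* The only new case is two shifted components on a path $0\to\dots\to\ell$. At vertex $i$ their values of $\xi/\hbar$ are congruent to $i$ and $i-\ell$ modulo $2\ell$, so they differ.
- *Identity (6) still holds.* For special $b$ we have $G_b\doteq[b^+]/[b]^2$. On the next diagonal, $G_b\doteq[b^-]^2[b^+]/[b]^2$. Adding such a box both destroys a removable special box and creates an addable one.
- *Proposition 4(a),(b) still hold,* with the extra conclusion that $y_aF_{\mathfrak t}=0$ when $a$ is in a special box. If $n-1$ is special, this conclusion makes the denominator of $f_{n-1}F_{\mathfrak s}$ just $y_n=[b]$. The element $F_\mu\mathsf R_\mu$ still normalizes $E$, so again $F_\mu\mathsf A_\mu=0$. At a vertex with an addable special box, interpolate using $y_n\mathsf A_\mu$, which has distinct roots in $w_n$. The idempotent of the root $0$ is killed by $y_n$.

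Inductively $F_{\mathfrak t}\neq0$ by Proposition 2, since $F_{\mathfrak t}U^{-1}$ has a pole at the last box. So $BF_{\mathfrak t}$ is a nonzero quotient of a nondegenerate Clifford superalgebra on $2n-s(\lambda)$ generators. The generators at a position are:

- $c$ and $(e_+-e_-)c$ at an even vertex;
- $c$ and $yc$ at a nonspecial odd box;
- $c$ alone at a special box.

This superalgebra is simple, so $\dim BF_{\mathfrak t}=2^{2n-s(\lambda)}$.

If $v\mathfrak t$ is standard, the exchanged boxes never lie on equal or neighbouring diagonals of one component. Hence $\varphi_{v^{-1}}\varphi_v$ is nonzero at $\mathfrak t$, and $F_{v\mathfrak t}A^KF_{\mathfrak t}$ has the same dimension.

The algebra $A^{\mathcal O}$ is torsion-free by Theorem 3(a). It is finitely generated as a module, because the $w_a$ are integral over $\mathcal O$. So it is free, and dimensions over $K$ and $\mathbb F$ agree. Finally, the $2^{n-|O_\lambda|}$ idempotents $e(\mathbf j)$ over $\mathbf i$ are conjugate under the $c_a$. Divide by the square of their number. ∎

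## 7. The printed hypothesis is too weak

Take $\mathbb F=\mathbb K=\mathbb C$, $m=1$, and $q$ not a root of unity. Label $\langle q^{2i+1}\rangle$ by $i\ge0$. This is type $B_\infty$, with odd vertex $0$ and $(\alpha_0|\alpha_0)=2$.

A first example can be checked by hand. For $z_1=q^{-1}$ and $\nu=2\alpha_0+2\alpha_1$ we have $\mathcal P_\nu=\{(3,1)\}$, and $\nu$ is unremovable. Both families lie in degrees $\ge-4$. But for $\mathbf j$ over $0011$, the element $\sigma_1\sigma_3e(\mathbf j)$ has degree $-6$. It is nonzero, since the ideal it generates contains $e(\mathbf j)\neq0$.

The next example rules out every cell datum. It is not used in the proofs above.

**Proposition 7.** Let $z_1=q^{-3}$ and $\nu=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$. Then $\nu$ is unremovable, but $RC^{\Lambda_1}_\nu$ is not generalized graded cellular.

*Proof.* The set $\mathcal P_\nu$ consists of $(4,2,2),(5,2,1),(6,2)$, with $56,64,20$ standard tableaux. In each, the only domino is $\{(1,2),(1,3)\}$, and $(1,2)$ does not end its column. So $\nu$ is unremovable. Its defect is $2$.

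By [KKT, Theorem 3.13], the algebra is a matrix superalgebra over the cyclotomic quiver Hecke superalgebra $R$. The corner with all signs $+$ is $R\otimes\mathcal C_2$, where $\mathcal C_2$ is the Clifford algebra on two generators.

By [KKO, Theorem 10.2 and §1], the simple $R$-modules are stable under the parity twist, and their number is $\dim V(\Lambda_1)_{\Lambda_1-\nu}$. Restricting to $B_4$, this is the multiplicity of a short root in $\bigwedge^3\mathbb C^9$, namely $3$.

Primitive idempotents $e$ can therefore be chosen even and of degree $0$. Theorem A gives $eRe$ a nondegenerate form of degree $-4$, so $\dim eRe\ge2$.

*The Cartan matrix.* The words $10210321$, $10021321$, $10012321$ have tableau counts $(1,0,0)$, $(1,1,0)$, $(0,1,1)$ in the three shapes. Let $P_0$ be the projective $R$-module of the first word. The other two words contain $00$, so the odd nilHecke relations split their projectives as $P_1^{\oplus2}$ and $P_2^{\oplus2}$. Theorem C gives
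$$C=(\dim\operatorname{Hom}(P_i,P_k))=\begin{pmatrix}4&2&0\\2&2&1\\0&1&2\end{pmatrix},\qquad(\dim P_i)=(224,240,168).$$
The bound $\dim eRe\geq2$ shows that $P_1,P_2$ are indecomposable, and $C_{12}=1$ shows that they are distinct. Neither is a summand of $P_0$, because $C_{02}=0$. The same bound then shows that $P_0$ is the third indecomposable projective. So $C$ is the Cartan matrix, and the simple modules have dimensions $12,88,40$.

*The contradiction.* Any cell datum gives a chain of ideals with layers $M\otimes_{\mathcal B}N$. Here $\mathcal B$ is semisimple, and $M,N$ are $\mathcal B$-free of equal rank. Forget the gradings and split $\mathcal B$. Then $R$ has a bimodule filtration with nonzero factors $\Delta\otimes\nabla$, where $\dim\Delta=\dim\nabla$.

Let $d,d'$ be the composition multiplicity vectors of $\Delta,\nabla$. Then $C=\sum d\,d'^{\,T}$ and $(d-d')\cdot(3,22,10)=0$. Both vectors are bounded by $(4,2,2)$, so $d-d'$ is $0$ or $\pm(4,-1,1)$. The latter would force $C_{01}\ge4$ or $C_{10}\geq4$. So $d=d'$ in every factor.

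Since $C_{11}=2$, exactly two factors have $d_1\ne0$, both with $d_1=1$. Since $C_{12}=1$ and $C_{02}=0$, one of them has $d_0=0$. The other has $d_0=2$, because $C_{01}=2$. This factor accounts for all of $C_{00}=4$.

Write $P_0=Re_0$. Then $e_0Re_0\cong e_0\Delta\otimes\nabla e_0\cong(e_0\Delta)^{\oplus2}$ as a left module over itself. This is impossible for a local algebra. ∎
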